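\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Glog}{\mathbb G_{\mathsf{log}}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sR}{\mathsf R}
\newcommand{\sU}{\mathsf U}
\newcommand{\sm}{\mathsf m}
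\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\ob}{\mathsf{ob}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Ntrop}{N_{\mathsf{trop}}^{\Delta,\bk}}

\begin{document}

\title{Refined tropical curve counting with descendants on toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the refined descendant correspondence theorem of Kennedy-Hunt, Shafi and Urundolil Kumaran from toric surfaces to toric threefolds, and from point conditions to arbitrary insertions. The all-genus series of descendant logarithmic Gromov--Witten invariants of a toric threefold equals a finite weighted count of tropical curves in $\RR^3$. The vertex weights are given by a terminating combinatorial recursion, and generalise those of Blechman and Shustin. We prove that every stationary series is a Laurent polynomial in $q^{1/2}$, where $q=e^{iu}$, and that every descendant series is a polynomial in $q^{\pm1/2}$ and $u^{-1}$.
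\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The subject of this paper is the descendant Gromov--Witten theory of a toric threefold, logarithmic along its whole toric boundary. Kennedy-Hunt, Shafi and Urundolil Kumaran \cite{KSU} proved that the stationary descendant invariants of a toric surface $X$, with a $\lambda_g$ insertion, sum to the refined tropical count of Blechman and Shustin \cite{BS}. These are invariants of $X\times\PP^1$ whose contact orders lie in one plane, and the passage to general threefolds is posed in \cite{KSU} as a long-term problem. We remove both the planarity and the restriction to point conditions.

Let $\Delta=(v_1,\dots,v_r)$ be non-zero vectors in $\ZZ^3$ adding to zero, with $r\geq2$. Let $\bk=(k_1,\dots,k_n)$ be non-negative integers, with $n\geq 1$, and put $|\bk|=\sum k_j$. Let $Y$ be a smooth projective toric threefold with a boundary divisor $D_a$ in the direction of each $v_a$. Let $\gamma$ be a Chow class on $Y^n\times\prod D_a$, or on a toric blowup of this product. We compare two quantities.
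\begin{enumerate}[(1)]
\item In each genus there is a \emph{logarithmic Gromov--Witten invariant}
\[
N^{\bk}_{g,\Delta}(\gamma)=\int_{[\mathsf M_{g,\Delta}(Y)]^{\mathsf{vir}}}\ev^\star(\gamma)\prod_{j=1}^n\psi_j^{k_j},
\]
where the $\psi_j$ are the cotangent classes at the $n$ interior markings.
\item There is a \emph{tropical count} $\Ntrop(\gamma)$. It is a finite sum over tropical curves in $\RR^3$, of any genus, meeting a generic translate of the tropical cycle of $\gamma$. Its multiplicities are defined in Section~\ref{sec:trop} by lattice geometry alone.
\end{enumerate}

\begin{maintheorem}\label{thm:A}
With $q^{1/2}=e^{iu/2}$,
\[
\sum_{g\geq0}N^{\bk}_{g,\Delta}(\gamma)\,u^{2g-2+r-|\bk|}=\Ntrop(\gamma).
\]
\end{maintheorem}

The recursion defining the multiplicities divides by quantum integers, so it could create poles at roots of unity. These poles all cancel.

\begin{maintheorem}\label{thm:B}
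The series in Theorem~\ref{thm:A} is a polynomial in $u^{-1}$ of degree at most $n-1$, with coefficients in $\CC[q^{\pm1/2}]$. If every interior marking carries a point condition, it lies in $\CC[q^{\pm1/2}]$.
\end{maintheorem}

The degree bound is attained. For $\Delta=(v,-v)$, $\bk=(0,1,\dots,1)$ and a point condition at the first marking, the series is $(n-1)!\,u^{1-n}$. Theorem~\ref{thm:A} also has a combinatorial consequence.

\begin{maincorollary}
The count $\Ntrop(\gamma)$ depends neither on the position of the constraints nor on the other choices made in its definition.
\end{maincorollary}

\subsection{Relationship to literature}
\begin{enumerate}[(1)]
\item The main theorem of \cite{KSU}, which followed Bousseau's theorem without descendants \cite{Bou}, is a planar case of Theorem~\ref{thm:A}. We recover it in Section~\ref{sec:planar}, using from that work only the value of the unmarked trivalent vertex.
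\item Parker \cite{Par} proved a correspondence theorem for the \emph{primary} invariants of toric threefolds, in the setting of exploded manifolds. He remarks that there is a formula with descendants, but does not pursue it. The rule \eqref{eq:mult} for resolving superabundant curves is his. The new content here is the determination of the descendant vertices.
\item Maulik and Ranganathan \cite[Theorems A and B]{MR2} proved the primary Gromov--Witten/stable pairs correspondence for toric pairs. They also proved Laurent polynomiality of the primary series in a range that includes the full boundary. They do not consider descendants. For the full boundary, Theorem~\ref{thm:B} extends the non-equivariant Gromov--Witten form of their polynomiality to descendants.
\item Mandel and Ruddat \cite{MaRu} treat descendants in any dimension, in the absence of superabundant curves, and Koyama \cite{Koy} studies toric threefolds in genus one. In a fixed genus our invariants can in principle be computed from \cite{RUK,HMPPS}, but this does not sum the series.
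\end{enumerate}

\subsection{Proof strategy: balancing and mass}
A gluing formula reduces Theorem~\ref{thm:A} to integrals of $\psi$ classes against the rank three toric contact cycle. One-dimensional tropical moduli spaces are balanced, and this gives linear relations among the integrals. The relations involve tropical curves with loops, and it is not evident that they can be solved.

We order the vertices by their \emph{mass}, the total length of their slopes after projection along a fixed vector $\be$. Loops can only contribute by losing mass, and so the relations become triangular. The resulting recursion is modelled on Moser's normal form argument, and straightens the slopes one at a time into the direction $\be$.

For Theorem~\ref{thm:B} we use a second family of relations, coming from a dilaton insertion. They force the leading coefficient of a pole to be conserved by the Hopf flows $\dot W=W\partial W$. We show that no conserved quantity of the required kind exists.

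\subsection{Future directions}
Our non-planar vertex multiplicities are given by a finite recursion, and we do not know a closed formula for them. We also do not treat a proper subset of the toric boundary, or the descendant correspondence with stable pairs conjectured in \cite{MR1}.

\section{Tropical enumerative geometry}\label{sec:trop}

Put $N=\ZZ^3$ and $M=N^\vee$. Write $|v\wedge w|$ for the lattice length of $v\wedge w\in\bigwedge^2N$, and set
\[
[a]=-i(q^{a/2}-q^{-a/2})=2\sin(au/2).
\]
A vector is \emph{generic} if it lies in no proper rational subspace.

\subsection{First definitions}
A \emph{star} is a tuple of at least two non-zero vectors of $N$ with sum zero. It is \emph{collinear} or \emph{planar} if it lies in a line or a plane.

\begin{definition}
A \emph{type} $\tau$ of degree $\Delta$ with markings $S$ is a finite connected graph with $r$ labelled ends, a map from $S$ to its vertices, and a non-zero \emph{slope} $v_h\in N$ on each half-edge. The two halves of a bounded edge have opposite slopes, and the ends have slopes $\Delta$. We require the following.
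\begin{enumerate}[(1)]
\item The slopes at each vertex $V$ form a star $\Delta_V$, which is not collinear if $V$ is unmarked.
\item There are positions $x_V\in N_\RR$ such that $x_{V'}-x_V\in\RR_{>0}v_h$ whenever $h$ points from $V$ to $V'$.
\end{enumerate}
A choice of positions is a \emph{tropical curve} of type $\tau$. These choices form an open cone $C_\tau$.
\end{definition}

We write $x_h$ for the position of the vertex carrying a half-edge or end $h$, and $p_j$ for that of the vertex carrying the marking $j$. Orient the bounded edges $E$. Taking differences along them gives an exact sequence
\[
0\to K_\tau\to\bigoplus_VN\to\bigoplus_EN/\ZZ v_E\to Q_\tau\to0 .
\]
The cone $C_\tau$ spans $K_\tau\otimes\RR$, and $K_\tau$ contains the translations $N$. By scaling, $K_\tau=N$ exactly when $\tau$ has one vertex. We call $\tau$ a \emph{ray type} if $K_\tau/N$ has rank one. For a tree, $Q_\tau=0$ and the rank of $K_\tau/N$ is the number of bounded edges.

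\subsection{Mass}
Fix a primitive vector $\be\in N$ and call its direction \emph{vertical}. Let $\pi$ be either the identity of $N_\RR$ or the projection to $N_\RR/\RR\be$. Fix a Euclidean norm on the target, and put $\|\Delta\|_\pi=\sum_a\|\pi v_a\|$. This takes finitely many values below any bound. When $\pi$ is the projection we call it the \emph{mass} of $\Delta$. The next lemma is the monotonicity formula for stationary networks, compare \cite{AA}.

\begin{lemma}\label{lem:mass}
Every vertex $V_0$ of a type of degree $\Delta$ has $\|\Delta_{V_0}\|_\pi\leq\|\Delta\|_\pi$. Suppose equality holds, and take a curve of this type with $x_{V_0}=0$. Then $\pi$ maps each edge and end into a ray from the origin, and each vertex $V\neq V_0$ with $\pi x_V=0$ has $\pi\Delta_V=0$.
\end{lemma}

\begin{proof}
Let $\delta_h$ be the one-sided derivative of the convex function $\|\pi(\cdot)\|$ at $x_h$ in the direction $v_h$. The sum of the $\delta_h$ at $V$ is $\|\Delta_V\|_\pi$ if $\pi x_V=0$, and is zero otherwise. Convexity gives $\delta_h+\delta_{h'}\leq0$ on a bounded edge, and $\delta_h\leq\|\pi v_h\|$ on an end. Equality requires the function to be affine there, so that the image lies in a ray. Summing over all $h$ gives $\sum_{\pi x_V=0}\|\Delta_V\|_\pi\leq\|\Delta\|_\pi$, and both claims follow.
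\end{proof}

\begin{lemma}\label{lem:finite}
There are finitely many types with given degree and markings.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mass} with $\pi=\mathrm{id}$, finitely many stars can occur. It remains to bound the number of unmarked vertices. Each has a non-collinear image under one of the three coordinate projections to $\RR^2$, and that image is dual to a lattice polygon of area at least $1/2$. The polygons of the vertices over one point are Minkowski summands of a cell in the dual subdivision of the projected curve. Area is superadditive under Minkowski sum, so the total area of these polygons is at most that of the Newton polygon.
\end{proof}

\subsection{Multiplicity of a tropical curve}
Attach the integer $k_j$ to the marking $j$, and let $\bk_V$ list the integers at $V$. Suppose that vertex multiplicities $F(\Delta;\bk)$ are given. We extend them to all types, following Parker \cite{Par}.

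If $\tau$ has one vertex, put $\sm(\tau)=F(\Delta;\bk)$. Otherwise fix a generic $\xi_\tau\in Q_\tau\otimes\RR$. Consider tuples $(\tau_V)$, where $\tau_V$ is a type of degree $\Delta_V$ carrying the markings of $V$. The halves $h,h'$ of each edge of $\tau$ are ends of these types, and the differences $x_{h'}-x_h$ define a map
\[
\ob\colon\bigoplus_VK_{\tau_V}/N\to Q_\tau .
\]
Call the tuple \emph{admissible} if $\ob\otimes\RR$ is an isomorphism and $\xi_\tau\in\ob(\prod C_{\tau_V})$. Set
\begin{equation}\label{eq:mult}
\sm(\tau)=\sum_{(\tau_V)\text{ admissible}}|\mathrm{coker}\,\ob|\prod_V\frac{\sm(\tau_V)}{|\Aut\,\tau_V|}.
\end{equation}

This recursion terminates. Indeed, by Lemma~\ref{lem:mass}, either $\|\Delta_V\|_{\mathrm{id}}<\|\Delta\|_{\mathrm{id}}$, or equality holds and all other vertices are collinear. In the second case they are marked, so $V$ has fewer markings than $\tau$.

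Substituting $\tau_V$ for $V$ at each step of the recursion produces finitely many graphs with slopes, the \emph{resolutions} of $\tau$. Thus $\sm(\tau)$ is a rational linear combination, over the resolutions, of the products $\prod_WF(\Delta_W;\bk_W)$ over their vertices. A tree is its own unique resolution, with coefficient $1$.

\subsection{Anatomy of resolutions}
By Lemma~\ref{lem:mass}, no vertex of a resolution has greater mass than $\Delta$. Call a vertex \emph{heavy} if its mass equals that of $\Delta$. For $d\geq1$ put $N_d=dN+\ZZ\be$.

\begin{proposition}\label{prop:anatomy}
Fix a resolution of a type $\tau$ of degree $\Delta$.
\begin{enumerate}[(1)]
\item If $\Delta$ is planar, then $\tau$ is a tree.
\item Suppose the resolution has a heavy vertex, arising from the vertex $V_0$ of $\tau$. Then every cycle of $\tau$ lies on the vertical line through $V_0$, and every other vertex on that line is marked.
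\item If the resolution has a heavy vertex and $\Delta$ lies in $N_d$, then all its slopes lie in $N_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\tau$ has several vertices. Let $(\tau_V)$ be the admissible tuple used in the first step. Suppose that $0\neq\nu\in M$ kills the slopes of a simple cycle of $\tau$. Summing $\nu$ around the cycle gives a non-zero functional on $Q_\tau$. Its composite with $\ob$ is, up to sign,
\begin{equation}\label{eq:cycle}
\sum_V\nu(x_{h(V)}-x_{h'(V)}),
\end{equation}
where $V$ runs over the cycle and $h(V),h'(V)$ are the two ends of $\tau_V$ on it. By admissibility, \eqref{eq:cycle} is not identically zero. If $\nu$ kills all of $\Delta_V$, then it is constant on each curve of type $\tau_V$, by the maximum principle, and the term of $V$ vanishes. This proves (1).

For (2), place $V_0$ at the origin. Its mass equals that of $\Delta$, so the equality case of Lemma~\ref{lem:mass} applies. Any other vertex on the axis $\RR\be$ has only vertical slopes, and is therefore marked. Moreover, each component of the complement of $V_0$ lies on the axis or in an open half-plane bounded by it.

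Suppose a simple cycle does not lie on the axis. Away from $V_0$ it lies in one such half-plane; let $\nu$ define the plane. The terms of \eqref{eq:cycle} with $V\neq V_0$ vanish as before. If the cycle passes through $V_0$, its two slopes there are not vertical. Now $\tau_{V_0}$ also has a vertex of full mass. Place that vertex at the origin. By Lemma~\ref{lem:mass}, each non-vertical end $h$ of a curve of type $\tau_{V_0}$ lies in the span of $\be$ and $v_h$. So the term of $V_0$ vanishes too, a contradiction.

For (3), a non-vertical edge of $\tau$ lies on no cycle, by (2). Its slope is therefore a sum of vectors of $\Delta$. Hence all slopes of $\tau$ lie in $N_d$. For $V\neq V_0$ the star $\Delta_V$ is planar, so $\tau_V$ is a tree and has slopes in $N_d$. For $\tau_{V_0}$, use induction along the recursion.
\end{proof}

\subsection{Multiplicity of a vertex}
Let $\bw=(w_0,\dots,w_m)$ be a star and $\bk=(k_1,\dots,k_s)$, with $s\geq1$. Write $\bw^{ab}$ for the tuple obtained by replacing $w_a,w_b$ with their sum. For $\nu\in M$, consider the following functions of a curve of degree $\bw$:
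\begin{equation}\label{eq:ell}
\ell=\nu(x_0-p_1)\ \text{ with }\nu(w_0)=0,\qquad\text{or}\qquad \ell=\nu(p_j-p_1).
\end{equation}
For a ray type $\tau$, let $\ell(\tau)$ be the value of $\ell$ on the positive generator of $K_\tau/N$. The \emph{balancing relation} is
\begin{equation}\label{eq:balance}
\sum_{\tau\text{ a ray type of degree }\bw}\ell(\tau)\frac{\sm(\tau)}{|\Aut\,\tau|}=0 .
\end{equation}
We use some instances of it to define $F$, and prove later that all instances hold.

\begin{definition}\label{def:F}
Let $\Delta=(v_1,\dots,v_m)$ be a star, considered up to order, and let $\bk$ have length $s$. Put $F(\Delta;\bk)=0$ unless $|\bk|=m+s-3$. In that case define it as follows.
\begin{enumerate}[(1)]
\item If $s=0$ and $\Delta$ is not collinear, $F=[\,|v_1\wedge v_2|\,]/|v_1\wedge v_2|$.
\item If $s\geq1$ and $\Delta$ is vertical, $F=u^{1-s}\,|\bk|!/\prod k_j!$.
\item If $s\geq1$ and $\Delta$ is not vertical, reorder so that $v_1$ is not vertical. Put
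\[
\bw=(v_1-\be,\ \be,\ v_2,\dots,v_m),
\]
and choose $\nu\in M$ with $\nu(w_0)=0$ and $\nu(\be)\neq0$. Determine $F(\Delta;\bk)$ from
\begin{equation}\label{eq:rec}
\sum_{b\,:\,w_0\wedge w_b\neq0}\nu(w_b)\frac{[\,|w_0\wedge w_b|\,]}{|w_0\wedge w_b|}\,F(\bw^{0b};\bk)
=-\sideset{}{'}\sum_\tau\ell(\tau)\frac{\sm(\tau)}{|\Aut\,\tau|}.
\end{equation}
Here $\ell=\nu(x_0-p_1)$. The primed sum is over the ray types of degree $\bw$, omitting those which have a single bounded edge and an unmarked vertex.
\end{enumerate}
\end{definition}

An omitted type contributes to \eqref{eq:balance} only if its unmarked vertex is trivalent and carries $w_0$. These types give the left side of \eqref{eq:rec}. So \eqref{eq:rec} is an instance of \eqref{eq:balance}.

\begin{proposition}\label{prop:rec}
Definition~\ref{def:F} is a terminating recursion. For $s\geq1$, the function $F(\Delta;\bk)$ is a polynomial in $u^{-1}$ of degree at most $s-1$, with coefficients in $\CC(q^{1/2})$. Its poles in $\CC^\star$ are roots of unity.
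\end{proposition}

\begin{proof}
The stars $\bw$ and $\Delta$ have equal mass. Suppose a resolution of a ray type has a heavy vertex carrying all $s$ markings. By Proposition~\ref{prop:anatomy}(2) the type is a tree. It then has one bounded edge, and is omitted. So every vertex on the right side of \eqref{eq:rec} has fewer than $s$ markings, or has smaller mass than $\Delta$.

Let $c$ be the number of entries of $\Delta$ equal to $\be$. On the left side, the terms with $w_b=\be$ add up to
\begin{equation}\label{eq:lead}
(c+1)\,\nu(\be)\,\frac{[\,|v_1\wedge\be|\,]}{|v_1\wedge\be|}\,F(\Delta;\bk).
\end{equation}
In the other terms $\bw^{0b}$ has no greater mass than $\Delta$, and has more than $c$ entries equal to $\be$. All the claims follow by induction on $s$, then on the mass, then on $m-c$.
\end{proof}

\section{Precise statement of the main theorem}

Let $\mathsf M_{g,\Delta}(Y)$ be the space of stable logarithmic maps from connected genus $g$ curves to $Y$, with $r$ markings of contact orders $\Delta$ and $n$ markings of contact order zero. Let $\Ev$ be a smooth projective toric variety obtained by subdividing $Y^n\times\prod D_a$. Its cocharacter lattice is
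\[
\Lambda=N^n\oplus\bigoplus_aN/(N\cap\RR v_a).
\]
After subdividing the moduli space there is an evaluation map $\ev$ to $\Ev$. This defines $N^{\bk}_{g,\Delta}(\gamma)$ for $\gamma\in A^\star(\Ev)$.

On the tropical side, the positions of the markings and of the lines containing the ends give a map $\ev\colon K_\tau\to\Lambda$. For a cone $\sigma$ of the fan of $\Ev$, let $\Lambda_\sigma$ be the lattice it spans and let $\gamma(\sigma)$ be the degree of $\gamma$ on its orbit closure. Fix a generic $\xi\in\Lambda_\RR$ and put
\begin{equation}\label{eq:count}
\Ntrop(\gamma)=\sum_{(\tau,\sigma)}\gamma(\sigma)\,\bigl[\Lambda:\ev(K_\tau)+\Lambda_\sigma\bigr]\,\frac{\sm(\tau)}{|\Aut\,\tau|}.
\end{equation}
The sum is over the pairs for which $K_\tau\oplus\Lambda_\sigma\to\Lambda$ is injective with finite cokernel, and $\ev(C_\tau)$ meets $\xi+\sigma$. It is finite by Lemma~\ref{lem:finite}. Theorem~\ref{thm:A} is asserted for this count, with any choices of $\be$, $\nu$, $\xi$ and $\xi_\tau$.

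\section{Decomposition and gluing}

We first prove \eqref{eq:mult}, \eqref{eq:balance} and \eqref{eq:count} with geometric vertex contributions in place of $F$. Gluing formulas of this kind appear in \cite{Par,Wu,MR1,Spe,HHS}. We give a direct proof of the one we need.

\subsection{The toric contact cycle}
We recall the construction from \cite{MW} and \cite[Section 3.3]{RUK}; see also \cite[Section 4.2]{KSU}. Fix a genus $g$, a star $\Delta$ of length $m$, and $s$ interior markings. Let $\sD$ be the stack of stable logarithmic curves with a balanced piecewise linear map to $N_\RR$ of degree $\Delta$, taken up to translation. It is open in a subdivision of $\Mbar_{g,m+s}$.

The cones of $\sD$ are indexed by \emph{decorated types}. These are stable graphs of genus $g$ with slopes, defined like types except that zero slopes and unmarked collinear vertices are allowed. Let $\ZZ^E$ be the lattice of edge lengths. The lattice of the cone is the kernel of
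\[
\ZZ^E\to H^1(\tau,N),\qquad(\lambda_E)\mapsto(\lambda_Ev_E).
\]
When the underlying graph is a type, this map has kernel $K_\tau/N$ and cokernel $Q_\tau$.

Let $J$ be the universal Jacobian of multidegree zero. The Abel--Jacobi section of $J\otimes N$ over $\sD$ has a proper zero locus $\sR$, on which the piecewise linear map lifts to a map to $\Glog\otimes N$. The refined Gysin pullback $0^![\sD]$ has dimension $m+s-3$. Its image on $\Mbar_{g,m+s}$ is the \emph{toric contact cycle} $\mathsf{TC}_g(\Delta)$. Set
\[
F^{\GW}(\Delta;\bk)=\sum_gu^{2g-2+m-|\bk|}\int_{\Mbar_{g,m+s}}\mathsf{TC}_g(\Delta)\prod_j\psi_j^{k_j}.
\]

Up to subdivision, $\mathsf M_{g,\Delta}(Y)$ is a $\Glog\otimes N$-torsor over $\sR$, and its virtual class is the pullback of $0^![\sD]$; see \cite[Theorem 3.3.2]{RUK} and \cite{AW}. The first interior marking trivialises the torsor. The $\psi_j$ are pulled back from the moduli of curves \cite[Proposition 3.4]{MaRu}.

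\subsection{Displacement}
The next lemma is a form of the displacement rule of Fulton and Sturmfels \cite{FS}. Let $\sB$ be a toroidal stack, proper over a product of stacks $\sD$. A superscript $0$ denotes the preimage of the product of the loci $\sR$. Let $L$ be an integral piecewise linear map from the cone complex of $\sB$ to $P_\RR$, for some lattice $P$. Assume that $L$ lifts to a logarithmic map $\sB^0\to\Glog\otimes P$.

The equation $L=0$ defines an open substack $\sU$ of a subdivision of $\sB$. The lift maps $\sU^0$ to the torus $T=\mathbb G_m\otimes P$. Write $1^!$ for the Gysin pullback along its identity.

\begin{lemma}\label{lem:displace}
For generic $\xi\in P_\RR$, the pushforward of $1^!0^![\sU]$ to $\sB^0$ equals
\[
\sum_\kappa\,[P:L(P_\kappa)]\;0^![\sB_\kappa].
\]
Here $\kappa$ runs over the cones of dimension $\operatorname{rk}P$ with $\xi\in L(\kappa)$, the lattice of $\kappa$ is $P_\kappa$, and its closed stratum is $\sB_\kappa$.
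\end{lemma}

\begin{proof}
Choose a smooth projective toric compactification $Z$ of $T$ such that the image of each cone of $\sB$ is a union of cones of $Z$. Pulling back the fan gives a subdivision $\widetilde\sB$ containing $\sU$. It has a map to $[Z/T]$, which lifts to $Z$ on $\widetilde\sB^0$. The identity of $T$ is rationally equivalent to the fixed point of the cone $\sigma$ containing $\xi$, so we may pull back that point instead.

The fixed point is cut out by $c=\operatorname{rk}P$ invariant divisors. Their pullbacks are defined on all of $\widetilde\sB$, and intersecting with them commutes with $0^!$. Their common zero locus is the union of the strata whose cones map onto $\sigma$. Such cones have dimension at least $c$, so the intersection is proper. Its components correspond to the cones $\kappa\cap L^{-1}(\sigma)$ with $\kappa$ as in the statement. Transversally to a component, the $c$ equations define a finite toric map to $\mathbb A^c$ of degree $[P:L(P_\kappa)]$, and this is the multiplicity. The component maps birationally onto $\sB_\kappa$.
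\end{proof}

In our applications, $L$ sees a curve only through its markings and the lines containing its ends. It is unchanged if we lengthen an edge of slope zero, or slide an unmarked collinear vertex along its line. Since $L$ is injective on each contributing cone, \emph{only decorated types whose underlying graph is a type contribute}. Conversely, a type is stable for every assignment of genera to its vertices.

\subsection{Gluing}
For a decorated type $\tau$, let $\sD_\tau$ be the normalised closed stratum of curves marked by $\tau$. It has degree $|\Aut\,\tau|$ over its image in $\sD$. For a type $\tau$ with $m$ ends, put
\[
\sm^{\GW}(\tau)=\sum_{(g_V)}u^{2g-2+m-|\bk|}\int_{0^![\sD_{\tau,(g_V)}]}\prod_j\psi_j^{k_j},\qquad g=b_1(\tau)+\sum_Vg_V .
\]
If $\tau$ has one vertex, this is $F^{\GW}$.

\begin{proposition}\label{prop:glue}
The series $\sm^{\GW}$ satisfy \eqref{eq:mult}.
\end{proposition}

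\begin{proof}
Fix the genera, and let $\sD'=\prod_V\sD_V$ be the product of the stacks attached to the vertices. For an edge $E=\{h,h'\}$, let $\mathcal N_E$ be the tensor product of the tangent lines at $h$ and $h'$. These bundles define a $\mathbb G_m^E$-torsor over $\sD'$. Divide it by the subtorus with cocharacters $K_\tau/N$, and compactify the fibres to a projective toric variety. Call the result $\sB$.

A point of the cone complex of $\sB$ consists of tropical curves of degrees $\Delta_V$, up to translation, and real numbers $(\lambda_E)$ modulo the span of $K_\tau/N$. Put
\[
L=(x_{h'}-x_h-\lambda_Ev_h)_E\in H^1(\tau,N_\RR).
\]
Adding a large element of the cone of $\tau$ makes all $\lambda_E$ positive. The equation $L=0$ then says that the pieces can be joined by edges of these lengths. So its solution set is the quotient by the cone of $\tau$ of the union of the cones of $\sD$ containing it. Smoothing parameters of nodes are toric coordinates on the moduli of curves, with normal bundles $\mathcal N_E$. The description of orbit closures in toric charts therefore identifies $\sU$ with a subdivision of $\sD_\tau$.

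Locally on $\sB^0$, choose maps $f_V$ to $\Glog\otimes N$ lifting the piecewise linear ones, and choose coordinates $t_h$ at the points $h$. Write $f_V=c_h\,t_h^{v_h}(1+O(t_h))$, and let $\tilde\lambda_E$ be the fibre coordinate on $\mathcal N_E$ given by $t_ht_{h'}$. The class
\begin{equation}\label{eq:hol}
\bigl(c_{h'}\,c_h^{-1}\,\tilde\lambda_E^{-v_h}\bigr)_E\in H^1(\tau,N)\otimes\Glog
\end{equation}
does not depend on the choices, and lifts $L$.

Over $\sU$, partial normalisation of the curve gives an exact sequence
\[
1\to H^1(\tau,N)\otimes\mathbb G_m\to J\otimes N\to\prod_VJ_V\otimes N\to1 .
\]
The Abel--Jacobi section maps to that of $\sD'$. Over $\sU^0$ it thus lies in the kernel, where it measures the failure of the $f_V$ to glue. The node has logarithmic equation $t_ht_{h'}=\tilde\lambda_E$, so this failure is \eqref{eq:hol}. By functoriality of Gysin maps \cite[Theorem 6.5]{Ful}, the class $1^!0^![\sU]$ pushes forward to $0^![\sD_\tau]$.

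Apply Lemma~\ref{lem:displace} with a generic lift of $\xi_\tau$, and push forward to $\prod\sR_V$. A cone which is not maximal in the fibre direction contributes zero. The remaining cones correspond to the admissible tuples of decorated types. The lattice index of such a cone is $|\mathrm{coker}\,\ob|$, and its stratum has class $\prod[\sD_{\tau_V}]/|\Aut\,\tau_V|$. Now integrate the $\psi$ classes and sum over the genera. The exponent $2g-2+m-|\bk|$ is additive over vertices, so we obtain \eqref{eq:mult}.
\end{proof}

\subsection{Decomposition}

\begin{proposition}\label{prop:decomp}
The series $\sm^{\GW}$ satisfy \eqref{eq:balance} for every $\ell$ in \eqref{eq:ell}. The left side of Theorem~\ref{thm:A} is given by \eqref{eq:count} with $\sm^{\GW}$ in place of $\sm$.
\end{proposition}

\begin{proof}
On $\sR$, the function $\ell$ lifts to the ratio of the values of the character $\nu$ at two marked points. Apply Lemma~\ref{lem:displace} to $\sB=\sD$ and $L=\ell$, once with $\xi=1$ and once with $\xi=-1$. Subtracting, integrating and summing over $g$ gives \eqref{eq:balance}.

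Next take $\sB=\sD\times Y\times\Ev$, where $Y$ records the position of the first marking. Let $L$ be the difference between the evaluation map and the last coordinate. Then $\sU$ is a torus torsor over a subdivision of $\sD\times Y$. The fibre of $\sU^0$ over the identity is a section of the torsor, namely the graph of $\ev$. So $1^!0^![\sU]$ is the virtual class of $\mathsf M_{g,\Delta}(Y)$, up to subdivision.

Apply the lemma and integrate $\gamma\prod\psi_j^{k_j}$. Non-maximal cones of $Y$ contribute zero. The other cones correspond to the pairs $(\tau,\sigma)$ of \eqref{eq:count}, together with an assignment of genera. Their strata give the stated terms.
\end{proof}

\section{Vertex contributions}

\subsection{Proof of Theorem~\ref{thm:A}}
By Propositions~\ref{prop:glue} and~\ref{prop:decomp}, it suffices to prove the following.

\begin{proposition}\label{prop:F}
We have $F=F^{\GW}$.
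\end{proposition}

\begin{proof}
We check that $F^{\GW}$ satisfies Definition~\ref{def:F}. It vanishes unless $|\bk|=m+s-3$, for dimension reasons.

If a coordinate of $N$ vanishes on $\Delta$, the corresponding Abel--Jacobi section is zero, and contributes the Euler class $(-1)^g\lambda_g$ of the Lie algebra of $J$. For vertical $\Delta$ there are two such coordinates. Since $\lambda_g^2=0$ for $g>0$, only the integral over $\Mbar_{0,m+s}$ remains. This gives (2).

A star with three entries is planar. In suitable coordinates, $\mathsf{TC}_g(\Delta)$ is then $(-1)^g\lambda_g$ times a product of two double ramification cycles \cite[Section 4.5]{KSU}. By \cite[Theorem 2.1]{BR}, its degree on $\Mbar_{g,3}$ is
\[
\frac{(-1)^g\,|v_1\wedge v_2|^{2g}}{2^{2g}(2g+1)!}.
\]
This gives (1). Finally, \eqref{eq:rec} holds by Propositions~\ref{prop:glue} and~\ref{prop:decomp}. The recursion has a unique solution by Proposition~\ref{prop:rec}.
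\end{proof}

In particular $F$ is independent of all choices, and every instance of \eqref{eq:balance} holds. Adding an interior marking pulls back $\mathsf{TC}_g(\Delta)$, so the dilaton equation gives
\begin{equation}\label{eq:dilaton}
F(\Delta;\bk,1)=\Bigl(\frac{d}{du}+\frac{s+|\bk|}{u}\Bigr)F(\Delta;\bk),\qquad
F(v_1,v_2,v_3;1)=\cos\frac{|v_1\wedge v_2|\,u}{2}.
\end{equation}

\subsection{The Blechman--Shustin multiplicity}\label{sec:planar}

\begin{proposition}[{\cite{KSU}}]\label{prop:planar}
Suppose $\Delta$ lies in a saturated rank two sublattice, and let $\wedge$ denote its determinant. Then
\[
F(\Delta;m-2)=\frac1{m!}\sum_{\omega\in S_m}q^{\frac12\sum_{a<b}v_{\omega(a)}\wedge v_{\omega(b)}}.
\]
\end{proposition}

\begin{proof}
Choose $\be$ in the sublattice. By Proposition~\ref{prop:anatomy}(1), the right side of \eqref{eq:rec} vanishes. On the plane, $\nu$ is a non-zero multiple of $w_0\wedge(\cdot)$, so the recursion reads $\sum_b[w_0\wedge w_b]\,F(\bw^{0b};m-2)=0$.

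The proposed formula is the constant term of the symmetrised product of the $z^{v_a}$ in the quantum torus $z^vz^w=q^{v\wedge w/2}z^{v+w}$. It satisfies the recursion because a commutator with $z^{w_0}$ has no constant term. It equals $1$ on vertical stars.
\end{proof}

Take $Y=X\times\PP^1$ with $\Delta$ in the lattice of $X$. Impose a point condition at the first marking, and $\mathsf{pt}\times\PP^1$ at the others. The invariants are the $\lambda_g$ integrals of \cite{KSU}. Only trees contribute to \eqref{eq:count}, and the lattice index is the product of the $|v_1\wedge v_2|$ over the unmarked vertices \cite{MaRa}. This recovers the main theorem of \cite{KSU}.

\begin{example}[Lines in $\PP^3$]
Let $\Delta=(e_1,e_2,e_3,-e_1-e_2-e_3)$ and $\bk=(2)$. Take $\be=e_3$, $w_0=e_1-e_3$ and $\nu=(1,0,1)$. By Proposition~\ref{prop:planar}, the left side of \eqref{eq:rec} is
\[
2[1]\Bigl(F(\Delta;2)-\tfrac13(q+1+q^{-1})\Bigr).
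\]
Curves of degree $\bw$ project to tropical lines, and it follows that just one ray type has a cycle. Its marked vertex has star $(\be,\be,-\be,-\be)$, and is joined by two edges to a vertex carrying the other three ends. It has $\ell(\tau)=-1$, two automorphisms, and $Q_\tau=\ZZ^2$. There is one admissible tuple, in which the two edges attach to different rays of the line. Thus $\sm(\tau)=[1]^3$, and
\[
F(\Delta;2)=\frac{q+1+q^{-1}}3+\frac{[1]^2}4=\frac{q+10+q^{-1}}{12}.
\]
As a check, the stable pairs series of $\tau_2(\mathsf{pt})$ for lines in $\PP^3$ is $(q-10q^2+q^3)/12$ \cite{Pan}. After $q\mapsto-q$, the two agree up to the factor $-q^2$.
\end{example}

\section{Conserved quantities of the Hopf flows}

Regard a function on stars as a polynomial in the Fourier coefficients of a function $W$ on a torus. Equation \eqref{eq:hopf} below then expresses conservation under the flows $\dot W=W\partial W$, in one fixed mass. The last step of the proof resembles the analysis of the Hopf equation by Liu and Zhang \cite{LZ}. Fix a splitting $N=\ZZ^2\oplus\ZZ\be$, and write $v=(\bar v,z)$.

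\begin{proposition}\label{prop:hopf}
Let $\mu>0$. Let $f$ be a symmetric complex-valued function on stars of length $m$ in $N_d$ of mass at most $\mu$, which vanishes in mass less than $\mu$. Suppose that
\begin{equation}\label{eq:hopf}
\sum_{a<b,\ w_a+w_b\neq0}(w_a+w_b)\,f(\bw^{ab})=0
\end{equation}
for every star $\bw$ of length $m+1$ and mass $\mu$ in $N_d$. Then $f=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: fixing the projections.}
Suppose $f\neq0$. Choose a star with $f\neq0$ having the least number $t\geq1$ of non-vertical entries. Let $\bar v_1,\dots,\bar v_t$ be their projections, and put $\bar v_a=0$ for $a>t$. Define a non-zero function on $\ZZ^m$ by
\[
\varphi(z_1,\dots,z_m)=f\bigl((\bar v_1,z_1),\dots,(\bar v_m,z_m)\bigr),
\]
with value zero if the argument is not a star. It is symmetric in $z_{t+1},\dots,z_m$.

For $a<b\leq m+1$ with $b>t$, let $\varphi^{ab}$ be the function on $\ZZ^{m+1}$ obtained by adding $z_b$ to $z_a$, deleting $z_b$, and applying $\varphi$. Summing over these pairs,
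\begin{equation}\label{eq:two}
\sum\bar v_a\,\varphi^{ab}=0,\qquad\sum(z_a+z_b)\,\varphi^{ab}=0 .
\end{equation}
Indeed, if the vectors $(\bar v_a,z_a)$ form a star, this is \eqref{eq:hopf}, in which the pairs with $b\leq t$ drop out by minimality of $t$. If $\sum z_a\neq0$, every term vanishes. Otherwise $z_b=0$ for some $b>t$. Then only pairs containing $b$ contribute, they all give the same value of $\varphi$, and their coefficients add to zero.

\emph{Step 2: reduction to a polynomial.}
Let $T_a$ be the shift $z_a\mapsto z_a+1$. Functions on $\ZZ^m$ form a module over the differential operators on the torus $\operatorname{Spec}\CC[T_1^{\pm1},\dots,T_m^{\pm1}]$, with $-T_a\partial/\partial T_a$ acting as multiplication by $z_a$. A function therefore has germs at points of the torus. It also has a \emph{support}, the zero locus of its annihilator in the Laurent polynomial ring. The support of $\varphi^{ab}$ consists of the points with $T_a=T_b$ which land in the support of $\varphi$ when $T_b$ is deleted.

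Choose $\theta$ in the support of $\varphi$ with as many distinct coordinates as possible. Subject to this, make $B=\{a:\theta_a=\theta_1\}$ as large as possible. Put $\theta^+=(\theta,\theta_1)$ and $B^+=B\cup\{m+1\}$. The germ of $\varphi^{ab}$ at $\theta^+$ vanishes unless $a,b\in B^+$. For otherwise we would have $\theta^+_a=\theta^+_b\neq\theta_1$, and deleting the coordinate $b$ would give a point of the support with equally many distinct coordinates and a larger set $B$.

Near $\theta$, the support of $\varphi$ lies in the subtorus where $T_a=T_1$ for all $a\in B$, again by the choice of $\theta$. Let $\mathcal K$ be the space of germs at $\theta$ killed by these $T_a-T_1$. By Kashiwara's theorem \cite[Theorem 1.6.1]{HTT}, the germ of $\varphi$ is uniquely a polynomial in the $z_a$, $a\in B\setminus\{1\}$, with coefficients in $\mathcal K$. The same description holds at $\theta^+$ for the $\varphi^{ab}$, with a coefficient space $\mathcal K^+$. The operator $\Sigma=\sum_{a\in B^+}z_a$ preserves $\mathcal K^+$.

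By symmetry, each $\varphi^{ab}$ with $a,b\in B^+$ is the pullback of $\varphi$ along a map which preserves the variables outside $B^+$ and the sum of the others. All these maps induce the same injection $\mathcal K\to\mathcal K^+$. Hence the polynomial of $\varphi^{ab}$ is obtained from that of $\varphi$ by substitution.

Let $G$ be the top homogeneous part of the polynomial of $\varphi$. Call $z_a$ an \emph{$\alpha$-variable} if $1<a\leq t$, and a \emph{$\beta$-variable} if $a>t$. Then $G$ is symmetric in its $\beta$-variables. After applying a linear functional on $\mathcal K$, we may assume that $G$ is a non-zero complex polynomial. The identities obtained from \eqref{eq:two} involve one more $\beta$-variable than $G$ does. Write $G(\widehat\beta)$ for $G$ evaluated on all the variables except $\beta$.

\emph{Step 3: the polynomial vanishes.}
Suppose first that $B$ contains no $\alpha$-variable. Since $\bar v_1\neq0$, the first equation in \eqref{eq:two} gives $\sum_\beta G(\widehat\beta)=0$. Let $k$ be the largest number of $\beta$-variables that can be set to zero without killing $G$. Setting $k+1$ variables to zero in the identity leaves $k+1$ copies of a non-zero polynomial, a contradiction.

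So there is an $\alpha$-variable. In the second equation of \eqref{eq:two}, write $z_1$ as $\Sigma$ minus the other variables of $B^+$, and take the top homogeneous part. The result is
\begin{equation}\label{eq:symbol}
\sum_{\alpha,\beta}\Bigl((\alpha+\beta)G(\alpha+\beta)-\alpha G(\widehat\beta)\Bigr)
+\sum_{\{\beta,\beta'\}}\Bigl((\beta+\beta')G(\beta+\beta')-\beta'G(\widehat\beta)-\beta G(\widehat{\beta'})\Bigr)=0,
\end{equation}
where $G(\alpha+\beta)$ and $G(\beta+\beta')$ indicate that two variables have been merged.

Let $G_k$ be the coefficient of $\beta_1\cdots\beta_k$ in $G$, a polynomial in the remaining variables. Take $k\geq0$ maximal with $G_k\neq0$. Choose $k+1$ of the $\beta$-variables in \eqref{eq:symbol}, and extract the coefficient of their product.
\begin{itemize}
\item A pair with no chosen variable contributes zero, by maximality of $k$.
\item A chosen variable paired with $\alpha$ contributes $(1+\alpha\partial_\alpha)G_k$.
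\item A chosen variable paired with an unchosen $\beta$ contributes $(1+\beta\partial_\beta-\epsilon_\beta)G_k$, where $\epsilon_\beta$ sets $\beta$ to zero.
\item A pair of chosen variables contributes $2G_k$.
\end{itemize}
Dividing the total by $k+1$ gives
\[
\Bigl(k+\sum_\alpha(1+\alpha\partial_\alpha)+\sum_{\beta\text{ unchosen}}(1+\beta\partial_\beta-\epsilon_\beta)\Bigr)G_k=0 .
\]
This operator multiplies each monomial by a positive integer. Hence $G_k=0$, a contradiction.
\end{proof}

\section{Completing the proof of Theorem~\ref{thm:B}}

\begin{theorem}\label{thm:poly}
Every vertex multiplicity $F(\Delta;\bk)$ lies in $\CC[q^{\pm1/2},u^{-1}]$.
\end{theorem}

\begin{proof}
The series $u$ and $y=q^{1/2}$ are algebraically independent, so our identities hold in $\CC(y)[u^{-1}]$. By Proposition~\ref{prop:rec}, it suffices to exclude a pole at each root of unity $y=\zeta$. Let $d$ be the order of $\zeta^2$. For $a\geq1$, the function $[a]$ vanishes at $\zeta$ exactly when $d$ divides $a$, and the zero is then simple.

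We use induction on the number $s$ of markings, and then on the mass $\mu$. The cases $s=0$ and $\mu=0$ are explicit. Fix $\bk$, which determines $m$, and fix $\mu>0$. For stars of mass $\mu$, the right side of \eqref{eq:rec} is regular at $\zeta$ by induction. Within this mass the recursion has depth at most $m$, so the pole orders are at most $m$.

Suppose that the largest pole order is $p\geq1$. Choose a power of $u$ whose coefficient in
\[
(y-\zeta)^pF(\Delta;\bk)\big|_{y=\zeta}
\]
is not zero for all $\Delta$, and call this coefficient $f(\Delta)$. It vanishes in mass less than $\mu$. We will show that $f=0$.

\emph{Stars in $N_d$.}
Let $\bw$ be a star of length $m+1$ and mass $\mu$ in $N_d$. Add a marking $*$ with $k_*=1$, and apply \eqref{eq:balance} to $\ell=\nu(p_*-p_1)$ for arbitrary $\nu\in M$. Expand in resolutions, multiply by $(y-\zeta)^p$, and set $y=\zeta$.

If $*$ and the first marking share a vertex, then $\ell(\tau)=0$. Among the other resolutions, those without a heavy vertex carrying all $s$ original markings are regular, by induction and \eqref{eq:dilaton}. So they contribute zero.

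In each remaining resolution, all slopes lie in $N_d$ by Proposition~\ref{prop:anatomy}(3). The wedge of two vectors of $N_d$ is divisible by $d$, so an unmarked vertex has multiplicity zero at $\zeta$. A contributing resolution therefore has just two vertices: the heavy one, of valency $m$, and a trivalent one carrying $*$. As there are $m+1$ ends, they are joined by a single edge. By \eqref{eq:dilaton},
\begin{equation}\label{eq:twisted}
\sum_{a<b,\ w_a+w_b\neq0}\zeta^{|w_a\wedge w_b|}\,(w_a+w_b)\,f(\bw^{ab})=0 ,
\end{equation}
where we have used $\zeta^d=\pm1$ to evaluate the cosine.

The signs can be removed. For $v=(\bar v,z)\in N_d$, let $l$ be the lattice length of $\bar v$, and put $\varsigma(v)=\zeta^{lz}=\pm1$. A term of \eqref{eq:twisted} vanishes unless $\bw^{ab}$ has mass $\mu$, that is, unless $\bar w_a$ and $\bar w_b$ lie on a common ray. In that case
\[
\zeta^{|w_a\wedge w_b|}=\zeta^{l_az_b-l_bz_a}=\varsigma(w_a)\,\varsigma(w_b)\,\varsigma(w_a+w_b).
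\]
Hence $f(\Delta)\prod_a\varsigma(v_a)$ satisfies \eqref{eq:hopf}. By Proposition~\ref{prop:hopf}, $f$ vanishes on all stars in $N_d$.

\emph{The other stars.}
Among the stars with $f(\Delta)\neq0$, take one with the most entries equal to $\be$. It has an entry $v_1\notin N_d$, so $d$ does not divide $|v_1\wedge\be|$. Apply \eqref{eq:rec} with this choice of $v_1$. Its right side is regular. The other stars on its left side have more entries equal to $\be$, so $f$ vanishes on them. The coefficient in \eqref{eq:lead} is non-zero at $\zeta$. Thus $f(\Delta)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, the series is a finite linear combination of products of vertex multiplicities. These lie in $\CC[q^{\pm1/2},u^{-1}]$ by Theorem~\ref{thm:poly}. A vertex with $s\geq1$ markings has degree at most $s-1$ in $u^{-1}$, by Proposition~\ref{prop:rec}, and an unmarked vertex has degree zero. So each product has degree at most $n-1$.

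If every marking carries a point condition, then the markings of a contributing curve lie at distinct generic points of $\RR^3$. Each vertex then has at most one marking, and $u^{-1}$ does not occur.
\end{proof}

\begin{thebibliography}{HMPPS}
\footnotesize

\bibitem[AW]{AW} D. Abramovich and J. Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. 154 (2018).

\bibitem[AA]{AA} W. Allard and F. Almgren, \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. 34 (1976).

\bibitem[BS]{BS} L. Blechman and E. Shustin, \emph{Refined descendant invariants of toric surfaces}, arXiv:1602.06471.

\bibitem[Bou]{Bou} P. Bousseau, \emph{Tropical refined curve counting from higher genera and lambda classes}, arXiv:1706.07762.

\bibitem[BR]{BR} A. Buryak and P. Rossi, \emph{Quadratic double ramification integrals and the noncommutative KdV hierarchy}, arXiv:1909.11617.

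\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[FS]{FS} W. Fulton and B. Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997).

\bibitem[HHS]{HHS} L. Herr, D. Holmes and P. Spelier, \emph{Splitting and loop theorems in logarithmic Gromov--Witten theory}, arXiv:2608.24718.

\bibitem[HMPPS]{HMPPS} D. Holmes, S. Molcho, R. Pandharipande, A. Pixton and J. Schmitt, \emph{Logarithmic double ramification cycles}, arXiv:2207.06778.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[KSU]{KSU} P. Kennedy-Hunt, Q. Shafi and A. Urundolil Kumaran, \emph{Tropical refined curve counting with descendants}, arXiv:2307.09436.

\bibitem[Koy]{Koy} S. Koyama, \emph{Elliptic curve counting in toric threefolds: virtual, enumerative, and tropical}, arXiv:2608.05486.

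\bibitem[LZ]{LZ} S.-Q. Liu and Y. Zhang, \emph{On quasi-triviality and integrability of a class of scalar evolutionary PDEs}, J. Geom. Phys. 57 (2006).

\bibitem[MaRu]{MaRu} T. Mandel and H. Ruddat, \emph{Descendant log Gromov--Witten invariants for toric varieties and tropical curves}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[MW]{MW} S. Marcus and J. Wise, \emph{Logarithmic compactification of the Abel--Jacobi section}, Proc. Lond. Math. Soc. 121 (2020).

\bibitem[MaRa]{MaRa} H. Markwig and J. Rau, \emph{Tropical descendant Gromov--Witten invariants}, Manuscripta Math. 129 (2009).

\bibitem[MR1]{MR1} D. Maulik and D. Ranganathan, \emph{Logarithmic enumerative geometry for curves and sheaves}, arXiv:2311.14150.

\bibitem[MR2]{MR2} D. Maulik and D. Ranganathan, \emph{The GW/PT conjectures for toric pairs}, arXiv:2603.07772.

\bibitem[Pan]{Pan} R. Pandharipande, \emph{Descendents for stable pairs on 3-folds}, arXiv:1703.01747.

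\bibitem[Par]{Par} B. Parker, \emph{Three dimensional tropical correspondence formula}, arXiv:1608.02306.

\bibitem[RUK]{RUK} D. Ranganathan and A. Urundolil Kumaran, \emph{Logarithmic Gromov--Witten theory and double ramification cycles}, arXiv:2212.11171.

\bibitem[Spe]{Spe} P. Spelier, \emph{Splitting formulas for the logarithmic double ramification cycle}, arXiv:2504.09726.

\bibitem[Wu]{Wu} Y. Wu, \emph{Splitting of Gromov--Witten invariants with toric gluing strata}, preprint, 2021.

\end{thebibliography}

\end{document}
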